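# A short proof of global $C^{2,\alpha}$ regularity for optimal transport between nearly convex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Liu and Wang proved that the Brenier potential between positive Hölder densities is $C^{2,\alpha}$ up to the boundary when the domains are small $C^{1,1}$ perturbations of convex ones. We give a short proof that quotes neither a boundary $C^2$ theorem for convex domains nor an $\varepsilon$-regularity theorem. The main observation is that, after subtracting $|x|^2/2$, the potential and its dual are both almost subharmonic, while their sum is quadratically small. Hence both are almost harmonic.

## 1. Introduction

The following is the main theorem of [CLW1].

**Theorem A.** *Let $\Omega,\Omega^*\subset\mathbb R^n$ be bounded convex $C^{1,1}$ domains. Let $\Lambda=\Phi(\Omega)$ and $\Lambda^*=\Phi^*(\Omega^*)$, where $\Phi,\Phi^*$ are $\delta$-close to the identity in $C^{1,1}$. Let $0<\alpha<1$, and let $f\in C^\alpha(\overline\Lambda)$ and $g\in C^\alpha(\overline{\Lambda^*})$ have equal mass, with $0<c_0\le f,g\le c_1$. If $\delta$ is small in terms of $\Omega,\Omega^*,\alpha,c_0,c_1,\|f\|_{C^\alpha},\|g\|_{C^\alpha}$, then the Brenier potential from $f$ to $g$ belongs to $C^{2,\alpha}(\overline\Lambda)$.*

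### Previous proofs

The known proofs combine two substantial results by compactness.

1. *Boundary $C^{2,\alpha}$ regularity for convex domains.* The proof in [CLW1] quotes this from [CLW2], which establishes uniform density, tangential regularity and obliqueness, and then applies a perturbation argument. Collins and Tong [CT] simplified that work and extended it to $C^{1,\alpha}$ domains by means of a monotonicity formula. Their proof uses centred sections and approximation by globally smooth solutions on uniformly convex domains.

2. *Boundary $\varepsilon$-regularity.* Following [CF, DF], the paper [CLW1] runs one iteration to reach $C^{1,\beta}$ and a second to reach $C^{2,\alpha}$, each with its own auxiliary Monge–Ampère problem. Miura and Otto [MO], following [GO], need only one iteration. Their harmonic approximation requires a boundary $L^2$–$L^\infty$ theory and the construction of a Benamou–Brenier competitor. Cheng, Koch and Xiao [CKX] extended their result to Hölder densities.

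The most economical existing route that I know combines [CT] with [MO, CKX].

### What is new

We prove what is needed from both results.

* Lemma 2 obtains harmonic approximation up to the boundary from the maximum principle and Caccioppoli's inequality. It needs no competitor, no auxiliary nonlinear problem and no compactness argument.
* For convex domains we need only one quadratic blow-up at each point (Proposition 5). We get it from a variant of the Collins–Tong formula for the function $\sqrt u+\sqrt v$, where $v$ is the dual potential. The remainder in this variant measures $2u-x\cdot Du$ directly. No smooth approximation is needed, and obliqueness takes three lines.

The argument gives a more general statement at no extra cost. Call $(X,f)$ **$L$-admissible** if $X=\{\rho>0\}$ is a nonempty domain contained in $B_L$, and $\rho,f$ are functions on $\mathbb R^n$ with
$$\|\rho\|_{C^{1,\alpha}}\le L,\qquad |\rho|+|D\rho|\ge 1/L,\qquad \|f\|_{C^\alpha}\le L,\qquad f\ge 1/L .$$

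**Theorem 1.** *There are $\delta_0,C>0$, depending only on $n,\alpha,L$, with the following property. If $(X,f)$ and $(Y,g)$ are $L$-admissible, $\int_Xf=\int_Yg$, and*
$$|\operatorname{conv}X\setminus X|+|\operatorname{conv}Y\setminus Y|\le\delta_0,$$
*then the Brenier potential satisfies $\|Du\|_{C^{1,\alpha}(\overline X)}\le C$.*

This statement should also follow from [CT] and [CKX]; the contribution here is the proof.

*Theorem 1 implies Theorem A.* Write $\Omega=\{\rho_0>0\}$, where $\rho_0\in C^{1,1}(\mathbb R^n)$ is a smoothly truncated signed distance. Extend $\Phi-I$ to $\mathbb R^n$ with $C^{1,1}$ norm at most $C(\Omega)\delta$. For small $\delta$ the map $\Phi$ is a diffeomorphism, and $\Lambda=\{\rho_0\circ\Phi^{-1}>0\}$. Extend $f$ with the same bounds and Hölder constant. Then $(\Lambda,f)$ is $L$-admissible, with $L$ depending only on the permitted data. Also, $\operatorname{conv}\Lambda\setminus\Lambda$ lies within distance $C\delta$ of $\partial\Omega$. The same applies to $(\Lambda^*,g)$. ∎

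**Borrowed ideas.** The iteration scheme is the usual one [C1, DF, GO]. Even reflection appears in [CF, CLW2]. Condition (b) in Section 3 and the re-centring at each step come from [MO]. The strategy of Section 4 is that of [CT], whose formula is related to one of Yuan [Y]. Deriving it by adding two integrations by parts, one in each domain, follows [CLiW].

### Results used without proof

Besides textbook facts on convexity and harmonic functions, we use three classical theorems. The first two are stated for admissible data of equal mass.

**(Q1) Brenier, McCann** [B, Mc]. There are convex functions $u,v:\mathbb R^n\to\mathbb R$, unique up to $(u+c,v-c)$, such that
$$u(x)=\max_{y\in\overline Y}\,(x\cdot y-v(y)),\qquad v(y)=\max_{x\in\overline X}\,(x\cdot y-u(x)),\tag{1}$$
$Du$ pushes $f1_X$ to $g1_Y$, and $Dv$ does the reverse. The absolutely continuous part of the nonnegative measure $D^2u$ has determinant $f/g(Du)$ a.e. in $X$, and symmetrically for $v$.

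**(Q2) Caffarelli** [C1, C2, C3]. If $X,Y$ are convex, then $u,v\in C^{1,\gamma}_{\rm loc}(\mathbb R^n)$ for some $\gamma\in(0,1)$; see also [CT, Proposition 2.5] for this formulation. Moreover, $Du$ is a $C^1$ diffeomorphism between the *open* sets $X$ and $Y$, with inverse $Dv$.

**(Q3) Jörgens, Calabi, Pogorelov** (see [F, Chapter 4]). A convex Alexandrov solution of $\det D^2U=1$ on $\mathbb R^n$ is a quadratic polynomial.

Only Section 4 uses (Q2) and (Q3).

## 2. Notation

A *problem* consists of admissible data $(X,f)$, $(Y,g)$ of equal mass, their defining functions $\rho,\rho^*$, and potentials $u,v$ as in (Q1). Put
$$\Gamma=\{(x,y)\in\overline X\times\overline Y: u(x)+v(y)=x\cdot y\}.$$
By (1), $\Gamma$ projects onto $\overline X$ and onto $\overline Y$. If $(x,y)\in\Gamma$, then $y\in\partial u(x)$ and $x\in\partial v(y)$. We will estimate the *excess*
$$\operatorname{ex}(z,s)=\inf_{\deg P\le2}\ \sup_{X\cap B_s(z)}|u-P| .$$

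**Roughness.** With Hölder seminorms taken over $\mathbb R^n$, let
$$\sigma=[\log f]_\alpha+[\log g]_\alpha+\frac{[D\rho]_\alpha}{\min_{\partial X}|D\rho|}+\frac{[D\rho^*]_\alpha}{\min_{\partial Y}|D\rho^*|}.$$
If $0\in\partial X$ has inner normal $\nu$, Taylor's formula for $\rho$ gives
$$\{x\cdot\nu>\sigma|x|^{1+\alpha}\}\subset X,\qquad \overline X\subset\{x\cdot\nu\ge-\sigma|x|^{1+\alpha}\}.\tag{2}$$
In that case the normals on $\partial X\cap B_1$ are within $2\sigma$ of $\nu$. The same holds for $Y$.

**Frames.** A *frame* $(x_0,y_0,A,r)$, with $\det A>0$ and $r>0$, is the change of variables
$$x=x_0+rA\tilde x,\qquad y=y_0+rA^{-T}\tilde y,$$
$$r^2\tilde u(\tilde x)=u(x)-y_0\cdot(x-x_0)-c,\qquad r^2\tilde v(\tilde y)=v(y)-x_0\cdot y+c .$$
The constant $c$ is at our disposal. The expression $u(x)+v(y)-x\cdot y$ is simply multiplied by $r^{-2}$. We therefore obtain a new problem, with densities $(\det A)f$ and $g/\det A$. Inner normals $\nu$ of $X$ and $\nu^*$ of $Y$ become positive multiples of $A^T\nu$ and $A^{-1}\nu^*$. When frames are composed, their matrices and scales multiply. Writing $\|A\|=\max(|A|,|A^{-1}|)$, with operator norms, we have
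$$\tilde\sigma\le r^\alpha\|A\|^3\sigma,\qquad \operatorname{ex}(z,s)\le r^2\,\widetilde{\operatorname{ex}}(\tilde z,\|A\|s/r).\tag{3}$$

**Centring.** A problem is *centred* if $f(0)=g(0)$ and one of the following holds:

* *interior case:* $B_1\subset X\cap Y$;
* *boundary case:* $0\in\partial X\cap\partial Y$, and the inner normals at $0$ agree.

Suppose that $0\in\partial X\cap\partial Y$ and that the inner normals there satisfy $\nu\cdot\nu^*>0$. The matrix $N=I-\nu\otimes\nu+\nu^*\otimes\nu^*$ is positive definite, and $N\nu=(\nu\cdot\nu^*)\nu^*$. Define the *centring matrix* $Z=\lambda N^{1/2}$, where $\lambda>0$ is fixed by $(\det Z)^2=g(0)/f(0)$. The problem is then centred in the frame $(0,0,Z,1)$. Moreover,
$$|Z-I|\le C\big(|\nu-\nu^*|+|\log f(0)-\log g(0)|\big)\tag{4}$$
when the right side is small. At interior points we take $N=I$ and omit $|\nu-\nu^*|$.

## 3. $\varepsilon$-regularity

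Put $w=u-|x|^2/2$ and $w^*=v-|y|^2/2$. A problem is **$\varepsilon$-close** if

* **(a)** $|w|\le\varepsilon$ on $\overline X\cap B_1$, and $|w^*|\le\varepsilon$ on $\overline Y\cap B_1$;
* **(b)** whenever $(x,y)\in\Gamma$ and one of $x,y$ lies in $B_{1/2}$, both lie in $B_1$.

For the pairs in (b),
$$\tfrac12|x-y|^2=-w(x)-w^*(y)\le2\varepsilon.\tag{5}$$

**Lemma 2 (harmonic approximation).** *Let the problem be centred and $\varepsilon$-close, with $\sigma\le\varepsilon\le1/10$. In the boundary case, let the common normal be $e_n$. Then there is a harmonic function $h$ on $B_{1/4}$, even in $x_n$ in the boundary case, such that $|h|\le C\varepsilon$ and*
$$\sup_{\overline X\cap B_{1/4}}|w-h|+\sup_{\overline Y\cap B_{1/4}}|w^*+h|\le C(\varepsilon^2+\sigma),\qquad C=C(n).$$

*Proof.* **Two inequalities.** Every positive definite matrix $M$ satisfies $\operatorname{tr}(M-I)\ge\log\det M$. The singular part of $D^2u$ is nonnegative. Hence (Q1) and (b) give, in the sense of distributions,
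$$\Delta w\ge-\sigma,\qquad \Delta w^*\ge-\sigma\qquad\text{in }X\cap Y\cap B_{1/2}.\tag{6}$$
Let $u$ and $v$ be differentiable at $x\in X\cap Y$, and put $y=Du(x)$. By (1) and the convexity of $v$,
$$|x|^2\le u(x)+v(x)=x\cdot y+v(x)-v(y)\le x\cdot y+Dv(x)\cdot(x-y).$$
Subtracting $|x|^2$ gives
$$0\le w+w^*\le-Dw\cdot Dw^*\qquad\text{a.e. in }X\cap Y.\tag{7}$$

**Reflection.** Define a Lipschitz function on $B_{2/5}$ by $W=w+\sigma|x|^2$ in the interior case, and by
$$W(x)=w(x',|x_n|+\sigma)+2\sigma|x_n|+\sigma|x|^2$$
in the boundary case. Define $W^*$ from $w^*$ in the same way. We claim that both are subharmonic.

In the interior case this follows from (6). In the boundary case, (2) and (6) show that $W$ is subharmonic in $\{x_n>0\}$. Since $Du\in\overline Y\cap B_1$ a.e. in $X\cap B_{1/2}$, we have $\partial_nu\ge-\sigma$ there. Thus $\partial_nW\ge-x_n$ for $x_n>0$. Given $0\le\varphi\in C_c^\infty(B_{2/5})$, test with $\varphi\min(x_n/t,1)$ to get
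$$\int_{x_n>0}\min(x_n/t,1)\,DW\cdot D\varphi\le-\frac1t\int_{0<x_n<t}\varphi\,\partial_nW\le\int_{0<x_n<t}\varphi .$$
Letting $t\to0$ gives $\int_{x_n>0}DW\cdot D\varphi\le0$. The lower half is symmetric, and the same argument applies to $W^*$. This proves the claim.

**Comparison.** We have $|W|,|W^*|\le C\varepsilon$. Caccioppoli's inequality for the nonnegative subharmonic functions $W+C\varepsilon$ and $W^*+C\varepsilon$ gives
$$\int_{B_{1/3}}|DW|^2+|DW^*|^2\le C\varepsilon^2 .$$
By (7), $0\le W+W^*\le|DW|^2+|DW^*|^2+C\sigma$ a.e. The mean value inequality for the subharmonic function $W+W^*$ therefore yields
$$0\le W+W^*\le m:=C(\varepsilon^2+\sigma)\qquad\text{on }\overline B_{1/4}.$$
Let $h$ be harmonic in $B_{1/4}$ with boundary values $W$. Then $|h|\le C\varepsilon$, and $h$ is even in $x_n$ if $W$ is. The maximum principle gives $W\le h$ and $W^*+h\le m$. Hence
$$h-m\le-W^*\le W\le h .$$

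Finally, by (b), $u$ has a subgradient in $B_1$ at each point of $\overline X\cap B_{1/2}$, so it is $1$-Lipschitz on that set. Together with (2), this gives $|w-W|\le C\sigma$ on $\overline X\cap B_{1/4}$. Likewise $|w^*-W^*|\le C\sigma$ on $\overline Y\cap B_{1/4}$. ∎

**Lemma 3 (iteration).** *There are $\theta,\eta\in(0,1/16]$, depending only on $n,\alpha$, with the following property. Let the problem be centred and $\varepsilon$-close, with $\varepsilon\le\eta$ and $\sigma\le\eta\varepsilon$. Then for every $k\ge0$ there is a frame $(0,y_k,A_k,\theta^k)$, with $\|A_k\|\le2$, in which it is centred (in the same case) and $\theta^{k\alpha}\varepsilon$-close. Consequently, by (3),*
$$\operatorname{ex}(0,s)\le C(n,\alpha)\,\varepsilon s^{2+\alpha}\qquad(0<s\le1/2).\tag{8}$$

*Proof.* **One step.** Assume for now only that $\sigma\le\varepsilon\le\eta$, with $\eta$ small in terms of $\theta$. Constants depend only on $n$. Let $P=c+b\cdot x+\frac12Qx\cdot x$ be the second order Taylor polynomial at $0$ of the function $h$ in Lemma 2. Then
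$$|b|+|Q|\le C\varepsilon,\qquad \operatorname{tr}Q=0,\qquad |h-P|\le C\varepsilon\theta^3\ \text{ on }B_{2\theta}.$$
In the interior case put $y_1=b$. In the boundary case, evenness shows that $b_n=0$ and that $e_n$ is an eigenvector of $Q$. By (2) we can then choose $y_1\in\partial Y$ with $|y_1-b|\le\sigma$.

Since $\det e^{-Q/2}=1$, the right side of (4) is $O(\sigma)$ in the frame $(0,y_1,e^{-Q/2},\theta)$. Composing with the centring matrix gives a centred problem in a frame $(0,y_1,A,\theta)$, where
$$A=I-Q/2+O(\varepsilon^2+\sigma).$$
Both new unit balls correspond to subsets of $B_{2\theta}$. On them,
$$\theta^2\tilde w(\tilde x)=w(x)-c-y_1\cdot x+\tfrac12\big(|x|^2-|A^{-1}x|^2\big)=(w-P)(x)+O(\varepsilon^2+\sigma),$$
$$\theta^2\tilde w^*(\tilde y)=w^*(y)+c+\tfrac12\big(|y|^2-|A^T(y-y_1)|^2\big)=(w^*+P)(y)+O(\varepsilon^2+\sigma).$$
Condition (b) persists, because (5) gives $|\tilde x-\tilde y|\le C\sqrt\varepsilon/\theta<1/2$ for the relevant pairs. By Lemma 2, the new problem is $\tilde\varepsilon$-close, where
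$$\tilde\varepsilon=C\theta\varepsilon+C\theta^{-2}(\varepsilon^2+\sigma).$$
Also $\|A\|\le1+C\varepsilon$.

**Induction.** Put $\varepsilon_k=\theta^{k\alpha}\varepsilon$. If $\|A_k\|\le2$, then by (3) the roughness in the $k$-th frame is at most $8\eta\varepsilon_k$. One more step therefore gives closeness $C(\theta+9\eta\theta^{-2})\varepsilon_k$. This is at most $\varepsilon_{k+1}$ if we choose first $\theta$ and then $\eta$ small. For small $\eta$ we also have $\|A_{k+1}\|\le\prod_{i\ge0}(1+C\eta\theta^{i\alpha})\le2$. ∎

**Proposition 4.** *There are $\varepsilon_0,C>0$, depending only on $n,\alpha$, with the following property. Let the problem be centred and $\varepsilon_0$-close, with $\sigma\le\varepsilon_0^2$. In the interior case let $z=0$. In the boundary case let $z\in X\cap B_{1/8}$ satisfy $|z|\le2\operatorname{dist}(z,\partial X)$. Then $\operatorname{ex}(z,s)\le Cs^{2+\alpha}$ for $0<s\le1/4$.*

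*Proof.* Put $r=\theta/100$. Since $B_s(z)\subset B_{s+|z|}$, estimate (8) covers all $s\ge r|z|$. This leaves the boundary case with $s<r|z|$.

Choose $k$ with $\theta^{k+1}<8|z|\le\theta^k$, and pass to the $k$-th frame of Lemma 3. There
$$|\tilde z|\le1/4,\qquad \operatorname{dist}(\tilde z,\partial\tilde X)\ge\theta/32,\qquad \tilde\sigma\le8\theta^{k\alpha}\varepsilon_0^2 .$$
For small $\varepsilon_0$, (2) gives $B_{2r}(\tilde z)\subset\tilde X\cap\tilde Y\cap B_{1/2}$.

Now apply the frame $(\tilde z,\tilde z,\lambda I,r)$ with $c=|\tilde z|^2/2$, where $\lambda=1+O(\tilde\sigma)$ equalises the densities. This multiplies $\tilde w$ and $\tilde w^*$ by $r^{-2}$, up to errors $O(\tilde\sigma)$ on the new unit balls. Condition (b) persists by (5). The resulting problem is centred in the interior case and $\varepsilon'$-close, with $\varepsilon'=C\theta^{k\alpha}\varepsilon_0$. Its roughness is at most $C\varepsilon_0\varepsilon'$. So (8) applies to it if $\varepsilon_0$ is small. Since $4s/(r\theta^k)\le1/2$, we obtain from (3)
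$$\operatorname{ex}(z,s)\le C(r\theta^k)^2\,\varepsilon'\Big(\frac{4s}{r\theta^k}\Big)^{2+\alpha}\le Cs^{2+\alpha}.\qquad∎$$

## 4. Convex problems have a quadratic blow-up

**Proposition 5.** *Let $X,Y$ be convex and $z\in\overline X$. There are frames $(z,Du(z),A_j,r_j)$, with $r_j^\alpha\|A_j\|^3\to0$, in which $f_j(0)=g_j(0)$ and the potentials converge locally uniformly on $\mathbb R^n$ to functions $U,V$ with the following properties.*

* *If $z\in X$, then $X_j$ and $Y_j$ exhaust $\mathbb R^n$, and $U=V=|x|^2/2$ on $H:=\mathbb R^n$.*
* *If $z\in\partial X$, then $0\in\partial X_j\cap\partial Y_j$, both inner normals at $0$ tend to $e_n$, and $U=V=|x|^2/2$ on $H:=\{x_n>0\}$.*

If one quotes $C^2$ regularity up to the boundary for convex domains, as [CLW1] does, this proposition is just Taylor's formula. The rest of this section removes the need for that quotation.

*Proof.* Normalise so that $z=Du(z)=0$ and $u(0)=v(0)=0$. Then $Dv(0)=0$ and $u,v\ge0$. If $z\in X$, take $A_j=D^2u(0)^{-1/2}$ and $r_j\to0$, and use (Q2) and Taylor's formula.

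Now let $0\in\partial X$. By (Q2), $0\in\partial Y$. Constants may depend on the problem, but not on $r\in(0,1]$. Consider the convex sets
$$K_r=\{x\in X:u(x)<r^2\}.$$
Steps 1–3 apply equally to $v$.

**Step 1: an upper volume bound.** By John's lemma, $x_1+\mathcal E\subset K_r\subset x_1+n\mathcal E$ for some point $x_1$ and some ellipsoid $\mathcal E$ centred at $0$. For $x\in x_1+\frac12\mathcal E$ and $\xi\in\frac12\mathcal E$ we have $Du(x)\cdot\xi\le u(x+\xi)\le r^2$. So $Du$ maps $x_1+\frac12\mathcal E$ into $2r^2\mathcal E^\circ$, where $\mathcal E^\circ$ is the polar ellipsoid. Conservation of mass gives $|\mathcal E|\le Cr^{2n}/|\mathcal E|$. Since $0\in\overline{K_r}$, it follows that
$$|K_r|\le Cr^n,\qquad K_r\subset CrA_rB_1\quad\text{for some }A_r\text{ with }\det A_r=1.\tag{9}$$

**Step 2: monotonicity.** We show that
$$|K_r|\ge cr^n,\qquad \int_{K_r}(2u-x\cdot Du)_+\,dx=o(r^{n+2})\quad\text{as }r\to0.\tag{10}$$
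For $x\in X$ and $y=Du(x)$, put
$$p=\sqrt{u(x)},\qquad q=\sqrt{v(y)},\qquad R=p+q,\qquad \psi=x\cdot y=p^2+q^2 .$$
By (Q2), these are positive $C^1$ functions of either $x\in X$ or $y\in Y$. Let $a=D^2u(x)\,x\cdot x$ and $b=D^2v(y)\,y\cdot y$. The two Hessians are inverse to each other, so $ab\ge\psi^2$ by Cauchy–Schwarz. The arithmetic–geometric mean inequality gives
$$x\cdot D_xR+y\cdot D_yR=\Big(\frac\psi{2p}+\frac a{2q}\Big)+\Big(\frac b{2p}+\frac\psi{2q}\Big)\ge\frac{2\psi}{\sqrt{pq}}\ge\frac{4\psi}R=2R+\frac{2(p-q)^2}R.\tag{11}$$

Since $X$ is star-shaped about $0$, integration by parts along each ray gives
$$\int_{X\cap\{R<r\}}x\cdot D_xR\,dx\le n\int_X(r-R)_+\,dx .$$
By (Q2), $v(y)\le C|y|^{1+\gamma}$ on $B_1$. By (1), this implies $u(x)\ge c|x|^{1+1/\gamma}$ on $X$. Hence $f=f(0)(1+O(r^{\alpha\gamma}))$ on $\{R<r\}$. Both integrands above are nonnegative, so with $\mu=f1_X\,dx$ we get
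$$\int_{R<r}x\cdot D_xR\,d\mu\le(n+Cr^{\alpha\gamma})M(r),\qquad M(r):=\int(r-R)_+\,d\mu .$$
The same argument in $Y$ gives the same bound for $\int_{R<r}y\cdot D_yR\,d\mu$, because $Du$ pushes $\mu$ to $g1_Y\,dy$.

The function $M$ is positive and Lipschitz, and $\int_{R<r}R\,d\mu=rM'-M$ a.e. Put
$$E(r)=\int_{R<r}\frac{(p-q)^2}R\,d\mu .$$
Integrating (11) over $\{R<r\}$ yields
$$rM'+E\le(n+1+Cr^{\alpha\gamma})M .$$
Divide by $rM$ and integrate:
$$0\le\int_r^1\frac{E(t)}{tM(t)}\,dt\le C+\log\frac{M(r)}{r^{n+1}} .$$
On the other hand, $M(r)\le Cr|K_r|\le Cr^{n+1}$. We conclude that $|K_r|\ge cr^n$ and that $\int_0^1E(t)t^{-n-2}\,dt<\infty$. Since $E$ is nondecreasing, $E(r)=o(r^{n+1})$.

Finally, $2u-x\cdot Du=(p-q)R$. At points of $K_r$ where this is positive, $q<p<r$, so $R<2r$. Thus
$$\int_{K_r}(2u-x\cdot Du)_+^2\,d\mu\le8r^3E(2r)=o(r^{n+4}).$$
Cauchy–Schwarz and (9) complete the proof of (10).

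**Step 3: almost linear growth of $K_r$.** For a unit vector $e$, let $\ell_e(r)=\sup_{K_r}|x\cdot e|$. We show that for every $\tau>0$,
$$\ell_e(tr)\le C_\tau t^{1+\tau}\ell_e(r)\qquad\text{for all }e,\ r\le1,\ t\ge1.\tag{12}$$
Differentiating $\lambda^{-2}u(\lambda x)$ in $\lambda$ gives
$$4u(x/2)-u(x)=\int_{1/2}^1\big(2u(\lambda x)-\lambda x\cdot Du(\lambda x)\big)\frac{d\lambda}{\lambda^3}.$$
By (10), the positive part of the left side has integral $o(r^{n+2})$ over $K_{2r}$. Fix a small $\kappa>0$. Then every $x\in K_{2r}$ outside a set of measure $o(r^n)$ satisfies $u(x/2)<(1+\kappa)r^2$. By convexity, such points satisfy $x/(2+2\kappa)\in K_r$.

Let $\bar x$ maximise $|x\cdot e|$ on $\overline{K_{2r}}$. The set $(1-\kappa)\bar x+\kappa K_{2r}$ is contained in $K_{2r}$ and has measure at least $c\kappa^nr^n$. On it, $|x\cdot e|\ge(1-2\kappa)\ell_e(2r)$. For small $r$ it must contain a non-exceptional point. Hence
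$$\ell_e(2r)\le\frac{2+2\kappa}{1-2\kappa}\,\ell_e(r)\qquad\text{for }r\le r_\kappa,$$
with $r_\kappa$ independent of $e$. For $r\ge r_\kappa$, the number $\ell_e(r)$ lies between two positive constants. Iteration gives (12).

**Step 4: compactness.** By (9) and (12),
$$K_{tr}\subset C_\tau t^{1+\tau}rA_rB_1\qquad(t\ge1).\tag{13}$$
Take $t=1/r$. Since $K_1$ contains a ball, $|A_r^{-1}|\le C_\tau r^{-\tau}$. Also $|A_r|\le|A_r^{-1}|^{n-1}$. As $\tau$ is arbitrary, $r^\alpha\|A_r\|^3\to0$.

Use the subscript $r$ for the problem in the frame $(0,0,A_r,r)$, with $c=0$. Its roughness tends to $0$ by (3). From (13) with $\tau=1/3$, and then from (1), we get
$$u_r\ge c|x|^{3/2}-1\ \text{ on }X_r,\qquad 0\le v_r\le1+C|y|^3\ \text{ on }\mathbb R^n.\tag{14}$$
Since $v_r$ is convex and $v_r(0)=0$, we have $v_r<1$ on a fixed ball about $0$. By (2), for small $r$ the convex set $\{y\in Y_r:v_r<1\}$ contains a ball of fixed radius inside $B_1$. Its volume is bounded by Step 1, so it is contained in a fixed ball. Applying (12) to $v$ now gives (14) with the roles of $u$ and $v$ exchanged.

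Along a subsequence $r\to0$, therefore, $u_r\to U$ and $v_r\to V$ locally uniformly on $\mathbb R^n$. We may also assume that the inner normals at $0$ converge: $\nu_r\to\nu$ and $\nu_r^*\to\nu^*$.

**Step 5: obliqueness.** We have $Y_r\subset\{y\cdot\nu_r^*>0\}$ and $v_r\ge0$. So (1) gives $u_r(-t\nu_r^*)\le0$, and hence $U(-t\nu^*)\le0$, for all $t>0$. But $U\ge c|x|^{3/2}-1$ on $\{x\cdot\nu\ge0\}$ by (2) and (14). Therefore $\nu\cdot\nu^*>0$.

**Step 6: the limit is quadratic.** Compose all the frames with the fixed centring matrix determined by $\nu,\nu^*,f(0),g(0)$, and with a rotation. Now both domains converge to $H=\{x_n>0\}$, by (2). Both densities converge locally uniformly to the constant $f_r(0)=g_r(0)$.

For $\varphi\in C_c(\mathbb R^n)$ we have $\int_{X_r}\varphi(Du_r)f_r=\int_{Y_r}\varphi\,g_r$. The first integrand vanishes outside $Dv_r(\operatorname{spt}\varphi)$, which is uniformly bounded, and $Du_r\to DU$ a.e. By dominated convergence, $DU$ pushes Lebesgue measure on $H$ to itself.

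In particular $\partial_nU\ge0$ in $H$. So $\hat U(x)=U(x',|x_n|)$ is convex, and $D\hat U$ preserves Lebesgue measure on $\mathbb R^n$. Almost every vector is a subgradient of $\hat U$ at no more than one point. Hence, for compact $S$,
$$|\partial\hat U(S)|=|(D\hat U)^{-1}(\partial\hat U(S))|=|S| .$$
That is, $\det D^2\hat U=1$ in the Alexandrov sense. Since $\hat U\ge0=\hat U(0)$, (Q3) gives $\hat U=\frac12Qx\cdot x$ with $\det Q=1$. By evenness, $e_n$ is an eigenvector of $Q$.

Composing the frames with $Q^{-1/2}$ preserves $H$ and makes $U=|x|^2/2$ on $H$. Passing to the limit in $v_r(Du_r(x))=x\cdot Du_r(x)-u_r(x)$ gives $V=|x|^2/2$ on $H$. ∎

## 5. Proof of Theorem 1

**Reduction to the excess.** Normalise $u(0)=0$. By (1), $u$ and $v$ are $L$-Lipschitz and locally bounded in terms of $L$. It suffices to find $\delta_0$ and $C$ such that
$$\operatorname{ex}(z,s)\le Cs^{2+\alpha}\qquad(z\in X,\ 0<s\le1).\tag{15}$$
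This is Campanato's criterion, whose proof we recall. By admissibility, $X\cap B_s(z)$ contains a ball of radius $cs$. So a quadratic polynomial bounded by $m$ on this set has $i$-th derivatives bounded by $Cms^{-i}$ on $B_s(z)$. Comparing the polynomials in (15) at consecutive dyadic radii gives a limit $P_z$, with bounded coefficients, such that $|u-P_z|\le C|x-z|^{2+\alpha}$ on $X$. Comparing $P_z$ and $P_{z'}$ at radius $|z-z'|$ gives
$$|D^i(P_z-P_{z'})(z')|\le C|z-z'|^{2+\alpha-i}\qquad(i=0,1,2).$$
This is the required $C^{2,\alpha}$ estimate.

**A convex limit.** Suppose that no such $\delta_0$ and $C$ exist. Then there are $L$-admissible problems $\mathcal P_k$, points $z_k\in X_k$ and radii $s_k$ such that
$$|\operatorname{conv}X_k\setminus X_k|+|\operatorname{conv}Y_k\setminus Y_k|\to0,\qquad s_k^{-2-\alpha}\operatorname{ex}_k(z_k,s_k)\to\infty .$$
Since $\operatorname{ex}_k(z_k,s_k)\le Ls_k$, we have $s_k\to0$.

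Pass to a subsequence along which the defining functions converge in $C^1_{\rm loc}$, the densities and potentials converge locally uniformly, and $z_k\to z$. Let $X=\{\rho>0\}$ and $Y=\{\rho^*>0\}$ be defined by the limit functions. Because $|\rho|+|D\rho|\ge1/L$, we have $\overline{X_k}\to\overline X$ in the Hausdorff distance and $1_{X_k}\to1_X$ a.e. The same holds for $Y$. So (1) and the push-forward conditions pass to the limit.

By Fatou's lemma, the open set $\operatorname{conv}X\cap\{\rho<0\}$ is null, hence empty. Since $D\rho\ne0$ on $\{\rho=0\}$, it follows that $\operatorname{conv}X=X$. Likewise $Y$ is convex. The limit is thus a problem $\mathcal P$ with convex domains.

**A diagonal sequence.** Let $F_j$ be the frames given by Proposition 5 for $\mathcal P$ at $z$. Fix $j$, and view $\mathcal P_k$ and $\mathcal P$ in $F_j$, replacing $s_k$ by $\|A_j\|s_k/r_j$. By (3), the roughness of $\mathcal P_k$ is at most $C(L)r_j^\alpha\|A_j\|^3$. As $k\to\infty$ we still have $\mathcal P_k\to\mathcal P$, and
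$$z_k\to0,\qquad s_k\to0,\qquad s_k^{-2-\alpha}\operatorname{ex}_k(z_k,s_k)\to\infty .\tag{16}$$
If $z\in X$, put $x_k=z_k$ and $y_k=0$. If $z\in\partial X$, let $x_k\in\partial X_k$ be nearest to $z_k$, and let $y_k\in\partial Y_k$ be nearest to $0$. In both cases $x_k,y_k\to0$. In the second case, the normals at $x_k$ and $y_k$ converge to those of $\mathcal P$ at $0$.

Choose $k=k(j)$ increasing sufficiently fast. Move $(x_k,y_k)$ to the origin and apply the centring matrix, which tends to $I$ by (4). We obtain a sequence of centred problems, indexed by $j$, such that:

* the roughness tends to $0$, and in the boundary case the normal tends to $e_n$;
* the potentials converge locally uniformly on $\mathbb R^n$ to $U$ and $V$;
* (16) still holds, and for large $j$ the point $z_k$ is positioned as in Proposition 4.

These problems are $\varepsilon_0$-close for large $j$. Condition (a) follows from (2), because $U=V=|x|^2/2$ on $\overline H$. For (b), take any sequence of pairs in the respective sets $\Gamma$, each with one component in $B_{1/2}$. The other components are bounded, since they are subgradients of locally uniformly bounded convex functions. Every limit pair $(x,y)$ lies in $\overline H\times\overline H$ and satisfies
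$$\tfrac12|x-y|^2=U(x)+V(y)-x\cdot y=0 .$$
So (b) holds for large $j$.

Proposition 4 now contradicts (16). This proves Theorem 1, and with it Theorem A. ∎
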